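\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\odd}{odd}
\newcommand{\NN}{\mathbb N}
\newcommand{\GG}{\mathcal G}

\begin{document}
\title[Covering odd cycles: a short proof]{Covering odd cycles in cubic plane graphs with small faces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nicodemos and Stehl\'ik that at most $\sqrt{12n/5}$ edges are needed to meet all odd cycles in an $n$-vertex $3$-connected cubic plane graph with no face larger than a hexagon, together with the description of the extremal graphs. Their theorem also asserts the bound $\sqrt{(p+3t)n/5}$ for graphs with $p$ pentagons and $t$ triangles. We show that this assertion is false, already for a graph on $34$ vertices. We determine all pairs $(p,t)$ for which it is true, and prove it for those pairs.
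\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\tau_{\odd}(G)$ be the least number of edges meeting all odd cycles, and let $\nu_{\odd}(G)$ be the greatest number of edge-disjoint odd cycles. Every graph satisfies $\nu_{\odd}\leq\tau_{\odd}$, and planar graphs satisfy $\tau_{\odd}\leq2\nu_{\odd}$ by a theorem of Kr\'al' and Voss~\cite{KV}.

We are concerned with the class $\GG$ of $3$-connected cubic plane graphs whose faces have size at most $6$. It contains the \emph{fullerene graphs}, in which every face is a pentagon or a hexagon. Do\v sli\'c and Vuki\v cevi\'c~\cite{DV} conjectured that $\tau_{\odd}\leq\sqrt{12n/5}$ for fullerene graphs on $n$ vertices. Faria, Klein and Stehl\'ik~\cite{FKS} proved the conjecture, and Nicodemos and Stehl\'ik~\cite{NS} extended the result to $\GG$. Our main purpose is to give a simpler proof of this extension.

\begin{theorem}\label{thm:main}
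Every graph $G\in\GG$ on $n$ vertices satisfies
\[
\tau_{\odd}(G)\leq\sqrt{12n/5}.
\]
Equality holds precisely when $G$ is a fullerene graph, $n=60k^2$ for some $k\in\NN$, and $\Aut(G)$ is isomorphic to the full icosahedral group $I_h$.
\end{theorem}

The main theorem of~\cite{NS} makes one further claim: if $G\in\GG$ has $p$ pentagonal and $t$ triangular faces, then
\begin{equation}\label{eq:NS}
\tau_{\odd}(G)\leq\sqrt{(p+3t)n/5}.
\end{equation}
If $G$ has $q$ quadrilateral faces, then $p+2q+3t=12$, so \eqref{eq:NS} goes beyond Theorem~\ref{thm:main} only when $q>0$. Although it is still quoted (see e.g.~\cite{BF}), \emph{inequality \eqref{eq:NS} is false in general}. Figure~\ref{fig:example} describes a graph in $\GG$ with $n=34$, $p=2$ and $t=0$ which has four disjoint odd cycles, whereas $\sqrt{68/5}<4$. The theorem of~\cite{NS} therefore cannot be proved as stated. We prove \eqref{eq:NS} for every pair $(p,t)$ for which it is true.

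\begin{theorem}\label{thm:pairs}
Let $p,t\geq0$ be integers such that $p+3t$ is even and at most $12$, and consider the graphs in $\GG$ with $p$ pentagonal and $t$ triangular faces. If $p+3t\in\{0,12\}$ or $(p,t)=(1,3)$, then all of them satisfy \eqref{eq:NS}. Otherwise, infinitely many of them violate \eqref{eq:NS}.
\end{theorem}

Our proof of Theorem~\ref{thm:main} keeps the plan of~\cite{FKS,NS}: turn the covering problem into a packing problem in a refined graph, and bound the packing by isoperimetry and the Cauchy--Schwarz inequality. Each step becomes simpler. The isoperimetric inequality, which those papers derive from the thesis of Justus~\cite{Jus}, is proved here directly from Euler's formula. One induction, valid for an arbitrary packing, replaces the normalisation of the packing into moats and the separate estimates for three kinds of moat. Finally, we use the Frank--Seb\H o--Tardos form~\cite{FST} of Seymour's theorem on $T$-joins~\cite{Sey}, which yields the packing without any uncrossing. Apart from textbook facts on plane graphs, the only other result we quote is the classification of icosahedral fullerene graphs. As in~\cite{NS}, it serves to recognise the extremal graphs from their automorphism group.

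Section~\ref{sec:prelim} fixes the notation and states the two quoted results. Section~\ref{sec:patches} contains the isoperimetric inequality and Section~\ref{sec:packing} the bound on packings, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Theorem~\ref{thm:pairs} is proved in Section~\ref{sec:pairs}, and some consequences are noted in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $|H|$ for the number of vertices of $H$, and $\delta(X)$ for the set of edges with exactly one end in $X$. The duals of the graphs in $\GG$ are exactly the triangulations of the sphere with at least four vertices and maximum degree at most $6$.

The \emph{curvature} of a face of size $s$ is $6-s$, and $c(S)$ denotes the total curvature of a set $S$ of faces. In a graph from $\GG$ all curvatures are non-negative, and their sum is $12$ by Euler's formula.

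Let $T$ be a set of vertices of a graph $K$. A \emph{$T$-join} is the edge set of a spanning subgraph whose set of odd-degree vertices is $T$. A cut $\delta(X)$ with $|X\cap T|$ odd is a \emph{$T$-cut}; it meets every $T$-join. Let $o_T(U)$ be the number of components of $K-U$ that contain an odd number of vertices of $T$.

\begin{theorem}[Frank, Seb\H o and Tardos~\cite{FST}]\label{thm:FST}
Let $K$ be a connected graph and let $T\subseteq V(K)$ have even size. The minimum size of a $T$-join equals the maximum of $\frac12\sum_i o_T(V_i)$ over all partitions $\{V_1,\dots,V_m\}$ of $V(K)$.
\end{theorem}

The \emph{$k$-fold subdivision} of a triangulated surface is obtained by cutting each triangle into $k^2$ triangles along lines parallel to its sides. Let $P_1$ consist of five triangles around a common vertex, and let $P_k$ be its $k$-fold subdivision. Thus $P_k$ is a pentagon with sides of length $k$, in which each corner lies in two triangles and every other boundary vertex lies in three.

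Fill each face of the dodecahedron with a copy of $P_k$, and let $G_k$ be the dual of the resulting triangulation. It is a fullerene graph on $60k^2$ vertices. Each copy of $P_k$ consists of concentric rings of $5,15,\dots,10k-5$ triangles, so $G_k$ has $12k$ disjoint odd cycles. Hence
\begin{equation}\label{eq:Gk}
\tau_{\odd}(G_k)\geq12k=\sqrt{12|G_k|/5}.
\end{equation}

\begin{lemma}\label{lem:GC}
A fullerene graph $G$ on $60k^2$ vertices has $\Aut(G)\cong I_h$ if and only if $G\cong G_k$.
\end{lemma}

\begin{proof}
The graph $G_k$ inherits the $120$ symmetries of the dodecahedron. It has no others, since an automorphism is determined by its restriction to one pentagonal face, for which there are $12\cdot10$ possibilities. By the classification of Goldberg~\cite{Gol} and Coxeter~\cite{Cox}, the fullerene graphs with group $I_h$ form two sequences, whose $i$th members have $20i^2$ and $60i^2$ vertices, respectively. Since $i^2\neq3k^2$, only one of these graphs has $60k^2$ vertices.
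\end{proof}

\section{Patches}\label{sec:patches}

A \emph{patch} is a plane graph $H$ of maximum degree at most $3$ in which every inner face is bounded by a cycle of length at most $6$, and every vertex not on the outer face has degree $3$. We allow $H$ to be empty, to be disconnected, and to have bridges. Let $c(H)$ be the total curvature of the inner faces, and put
\[
b(H)=\sum_{v\in V(H)}(3-d_H(v)).
\]
Suppose $H$ is non-empty and connected, with $e$ edges, $f$ inner faces, and outer boundary walk of length $\ell$. Substituting $3|H|=2e+b(H)$ and $6f=2e-\ell+c(H)$ into Euler's formula $|H|-e+f=1$ gives
\begin{equation}\label{eq:euler}
\ell=2b(H)-(6-c(H)).
\end{equation}

Let $H^\circ$ be obtained from a patch $H$ by deleting the vertices on the outer face. Everything deleted lies in the outer face of $H^\circ$, so each inner face of $H^\circ$ is an inner face of $H$. Thus $H^\circ$ is a patch, and $c(H^\circ)\leq c(H)$.

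For $d\in\{3,4,5\}$, let $W_1(d)$ be a $d$-cycle. To obtain $W_{k+1}(d)$, surround $W_k(d)$ by a new cycle and join each vertex of degree $2$ of $W_k(d)$ to it, so that all the new faces are hexagons. Note that $W_k(5)$ is the inner dual of $P_k$.

The next lemma is essentially the dual of~\cite[Lemma~3.2]{NS}, which rests on~\cite{Jus}; related inequalities appear in~\cite{ABH,BBG,HH}. We prove it by removing one layer at a time, a discrete form of the classical method of inner parallel curves (see e.g.~\cite{Bol}).

\begin{lemma}\label{lem:iso}
Let $d\in\{1,\dots,5\}$, and let $H$ be a patch with $c(H)\leq6-d$. Then
\[
d\,|H|\leq b(H)^2.
\]
If $H$ is non-empty and equality holds, then $d\geq3$ and $H\cong W_k(d)$ for some $k$.
\end{lemma}

\begin{proof}
We use induction on $|H|$, the cases $|H|\leq1$ being trivial. If $H$ is disconnected, then each component $H_i$ satisfies $0<d|H_i|\leq b(H_i)^2$, and so $d|H|\leq\sum b(H_i)^2<b(H)^2$. Assume therefore that $H$ is connected. Write $b=b(H)$, and let $B$ be the set of vertices on the outer face. By~\eqref{eq:euler},
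\begin{equation}\label{eq:B}
|B|\leq\ell\leq2b-d.
\end{equation}

If $H^\circ$ is empty, then $d|H|\leq d(2b-d)=b^2-(b-d)^2\leq b^2$. Equality forces $|H|=\ell=b=d$. Then $H$ has $(3d-b)/2=d$ edges and its outer walk visits each vertex once, so $H$ is a $d$-cycle.

If $H^\circ$ is non-empty, then $H[B]$ is connected and contains a cycle, so it has $e_B\geq|B|$ edges. Exactly $b(H^\circ)$ edges join $B$ to $H^\circ$, so summing the degrees over $B$ gives $3|B|-b=2e_B+b(H^\circ)$. Hence
\[
b(H^\circ)\leq|B|-b\leq b-d,
\]
and by induction and~\eqref{eq:B},
\[
d|H|=d|H^\circ|+d|B|\leq(b-d)^2+d(2b-d)=b^2.
\]
If equality holds, then $d\geq3$ and $H^\circ\cong W_k(d)$ by induction. Also $e_B=|B|=\ell$, so the outer walk is a chordless cycle. The faces between this cycle and $H^\circ$ are hexagons, because $c(H)\leq6-d=c(H^\circ)$. Thus $H\cong W_{k+1}(d)$.
\end{proof}

We shall use the inequality in the following form.

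\begin{lemma}\label{lem:layer}
Let $H$ be a patch whose outer face is bounded by a cycle, and suppose that $d=6-c(H)\in\{1,\dots,5\}$. Then
\[
\sqrt{|H^\circ|}\leq\sqrt{|H|}-\sqrt d,
\]
with equality only if $d\geq3$ and $H\cong W_k(d)$ for some $k$.
\end{lemma}

\begin{proof}
Every inner face has size at least $d$, so $|H|\geq d$. By~\eqref{eq:euler} and Lemma~\ref{lem:iso},
\[
|H^\circ|=|H|-2b(H)+d\leq|H|-2\sqrt{d|H|}+d=\bigl(\sqrt{|H|}-\sqrt d\bigr)^2,
\]
and equality here requires equality in Lemma~\ref{lem:iso}.
\end{proof}

\section{Packing odd cycles}\label{sec:packing}

\begin{theorem}\label{thm:packing}
If $G\in\GG$ has $n$ vertices, then $\nu_{\odd}(G)\leq\sqrt{12n/5}$, with equality only if $G\cong G_k$ for some $k$.
\end{theorem}

\begin{proof}
Draw $G$ on the sphere and take $\nu_{\odd}(G)$ edge-disjoint odd cycles. They are vertex-disjoint, as $G$ is cubic. The sizes of the faces on either side of an odd cycle have an odd sum, so the curvatures of the two sides are odd numbers adding up to $12$. For each of our cycles, select the closed disc bounded by it that has curvature $1$, $3$ or $5$. Two selected discs cannot cover the sphere, since $5+5<12$, so they are nested or disjoint.

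For a selected disc $D$, let $H_D$ be the patch formed by the vertices and edges in $D$. Put $n_D=|H_D|$ and $c_D=c(H_D)$, and let $w_D$ be the number of selected discs contained in $D$, including $D$ itself. We claim that
\begin{equation}\label{eq:claim}
w_D\leq\sqrt{c_Dn_D/5}.
\end{equation}
Let $E$ range over the maximal selected discs properly contained in $D$, if there are any. They are disjoint and avoid the boundary of $D$, so $\sum c_E\leq c_D$ and $\sum n_E\leq|H_D^\circ|$. Induction on $w_D$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:layer} give
\begin{equation}\label{eq:chain}
w_D-1\leq\sum_E\sqrt{\frac{c_En_E}5}
\leq\sqrt{\frac{c_D|H_D^\circ|}5}
\leq\sqrt{\frac{c_Dn_D}5}-\sqrt{\frac{c_D(6-c_D)}5}.
\end{equation}
Since $c_D(6-c_D)\geq5$, this proves~\eqref{eq:claim}. Now let $D$ range over the maximal selected discs. By the Cauchy--Schwarz inequality again,
\begin{equation}\label{eq:top}
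\nu_{\odd}(G)=\sum_Dw_D\leq\sum_D\sqrt{c_Dn_D/5}\leq\sqrt{12n/5}.
\end{equation}

Suppose equality holds in~\eqref{eq:top}. Then the maximal discs contain all the vertices and all the curvature, they have the same ratio $n_D/c_D$, and each gives equality in~\eqref{eq:claim}. The last condition requires $c_D(6-c_D)=5$ and equality in Lemma~\ref{lem:layer}, so $c_D=1$ and $H_D\cong W_k(5)$. Hence there are twelve maximal discs, all with the same $k$. In other words, the dual $G^*$ is obtained by gluing twelve copies of $P_k$ along their boundary edges.

The centres of these copies account for all the curvature, so every other vertex of $G^*$ lies in six triangles. The only ways to write $6$ as a sum of twos and threes are $2+2+2$ and $3+3$. Thus corners are glued only to corners, in threes, and the other boundary vertices are glued in pairs. The twelve pentagons therefore meet along whole sides, three at each corner. They form a dodecahedron, and $G\cong G_k$.
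\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G\in\GG$ have $n$ vertices, and let $K=G^*$. Following~\cite{FKS}, consider the $2$-fold subdivision $\hat K$ of $K$, and let $\hat G$ be its dual. The old vertices keep their degrees in $\hat K$, and the new ones have degree $6$. Hence $\hat G\in\GG$, and $|\hat G|=4n$. The following inequality is due to Faria, Klein and Stehl\'ik~\cite{FKS}; we give a different proof.

\begin{lemma}\label{lem:refine}
$2\tau_{\odd}(G)\leq\nu_{\odd}(\hat G)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of odd-degree vertices of $K$, and hence of $\hat K$. In both graphs, the $T$-cuts are exactly the cuts of odd size. Every odd cycle of $G$ is dual to such a cut, so every $T$-join of $K$ has at least $\tau_{\odd}(G)$ edges. By Theorem~\ref{thm:FST}, there is a partition $\{V_1,\dots,V_m\}$ of $V(K)$ with at least $2\tau_{\odd}(G)$ pairs $(i,X)$ such that $X$ is the vertex set of a component of $K-V_i$ and $|X\cap T|$ is odd.

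Regard each vertex of $\hat K$ as a subset of $V(K)$: an old vertex $u$ is $\{u\}$, and the midpoint of $uv$ is $\{u,v\}$. If $x$ and $y$ are adjacent in $\hat K$, then $x\cap y$ is a single vertex and $x\cup y$ is a clique of $K$. With each pair $(i,X)$ associate the $T$-cut $\delta(\hat X)$ of $\hat K$, where
\[
\hat X=\{x\in V(\hat K):x\cap X\neq\emptyset\}.
\]
Consider an edge $xy$ with $x\in\hat X$ and $y\notin\hat X$. Each element of $y$ lies outside $X$ and has a neighbour in $X$, so $y\subseteq V_i$. Hence the edge determines the pair $(i,X)$: the part $V_i$ is the one containing $x\cap y$, and $X$ is the only component of $K-V_i$ meeting the clique $x\cup y$. Our cuts are therefore pairwise disjoint. Each is dual to a subgraph of $\hat G$ with all degrees even and an odd number of edges, and such a subgraph contains an odd cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
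By Lemma~\ref{lem:refine} and Theorem~\ref{thm:packing},
\[
\tau_{\odd}(G)\leq\tfrac12\nu_{\odd}(\hat G)\leq\tfrac12\sqrt{12\cdot4n/5}=\sqrt{12n/5}.
\]
In view of~\eqref{eq:Gk} and Lemma~\ref{lem:GC}, it remains to show that equality implies $G\cong G_k$ for some $k$.

If equality holds, then $\hat G\cong G_j$ for some $j$, by Theorem~\ref{thm:packing}. Since $n=15j^2$ is even, $j=2k$ for some $k$, so $K$ and $G_k^*$ have isomorphic $2$-fold subdivisions. But $K$ can be recovered from $\hat K$. Indeed, a vertex of degree $5$ must be old, and the neighbours in $K$ of an old vertex are found by moving to an adjacent midpoint and leaving it by the opposite edge. Hence $K\cong G_k^*$, and $G\cong G_k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairs}}\label{sec:pairs}

The positive part uses a weighted form of the argument just given.

\begin{lemma}\label{lem:weights}
Let $G\in\GG$ have $n$ vertices. Give its faces non-negative weights, zero on hexagons, with total $M$. Suppose that every set $S$ of faces with $c(S)\in\{1,3,5\}$ has weight at least $1/(6-c(S))$. Then $\tau_{\odd}(G)\leq\sqrt{Mn}$.
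\end{lemma}

\begin{proof}
Transfer the weights to $\hat G$, giving the new hexagons weight zero. In \eqref{eq:claim}--\eqref{eq:top}, applied to $\hat G$, replace $c_D/5$ by the weight $\mu_D$ of the faces in $D$, for every selected disc $D$. The term subtracted in~\eqref{eq:chain} becomes $\sqrt{\mu_D(6-c_D)}$, which is still at least $1$. We obtain $\nu_{\odd}(\hat G)\leq\sqrt{4Mn}$, and Lemma~\ref{lem:refine} completes the proof.
\end{proof}

The counterexamples are built from the following triangulated discs. Draw concentric cycles $R_s,R_{s+1},\dots,R_m$, where $s<m$ and $R_j$ has vertices $v_{j,0},\dots,v_{j,j-1}$. For $j<m$, join each $v_{j,i}$ to $v_{j+1,i}$ and $v_{j+1,i+1}$, and also join $v_{j,0}$ to $v_{j+1,j}$. The ring between $R_j$ and $R_{j+1}$ consists of $2j+1$ triangles, so it gives an odd cycle in the dual. The vertices of $R_s$ have degrees $5,4,\dots,4$, and those of the intermediate cycles have degree $6$. On $R_m$, the \emph{corner} $v_{m,0}$ lies in two triangles and every other vertex lies in three.

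A \emph{cone} is obtained by filling $R_s$ in one of the five ways below. Its \emph{type} records the numbers of interior vertices of degrees $5$ and $3$.

\begin{center}
\small
\begin{tabular}{c|p{5.4cm}|l|c}
$s$ & filling & degrees on; inside $R_s$ & type\\ \hline
$3$ & a single triangle & $5,4,4$ & $(1,0)$\\
$3$ & a vertex joined to all of $R_3$ & $6,5,5;\ 3$ & $(2,1)$\\
$4$ & a vertex joined to all of $R_4$ & $6,5,5,5;\ 4$ & $(3,0)$\\
$5$ & a vertex joined to all of $R_5$ & $6,5,5,5,5;\ 5$ & $(5,0)$\\
$4$ & the edge $v_{4,1}v_{4,3}$, and a vertex joined to $v_{4,0}$, $v_{4,1}$, $v_{4,3}$ & $6,6,4,6;\ 3$ & $(0,1)$
\end{tabular}
\end{center}

Each cone has at most $m^2$ triangles and at least $m-5$ rings, and its boundary has no chord. Gluing two cones along $R_m$, corner to corner, gives a simple triangulation of the sphere in which the corner has degree $4$ and the other vertices of $R_m$ have degree $6$. Its dual belongs to $\GG$.

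\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  deg/.style={circle,draw,fill=white,inner sep=1pt,font=\scriptsize}]
\foreach \i in {0,1,2} {\coordinate (a\i) at (90+120*\i:0.9);}
\foreach \i in {0,...,3} {\coordinate (b\i) at (90+90*\i:1.9);}
\foreach \i in {0,...,4} {\coordinate (c\i) at (90+72*\i:3.1);}
\draw (a0)--(a1)--(a2)--cycle;
\draw (b0)--(b1)--(b2)--(b3)--cycle;
\draw[very thick] (c0)--(c1)--(c2)--(c3)--(c4)--cycle;
\draw (b0)--(a0)--(b1)--(a1)--(b2)--(a2)--(b3)--(a0);
\draw (c0)--(b0)--(c1)--(b1)--(c2)--(b2)--(c3)--(b3)--(c4)--(b0);
\node[deg] at (a0) {$5$};
\foreach \x in {a1,a2,c0} {\node[deg] at (\x) {$4$};}
\foreach \x in {b0,b1,b2,b3,c1,c2,c3,c4} {\node[deg] at (\x) {$6$};}
\end{tikzpicture}
\caption{The cone of type $(1,0)$ with $m=5$. Two copies glued along the thick cycle form a triangulation with $34$ faces and the degrees shown. Its dual violates~\eqref{eq:NS}.}
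\label{fig:example}
\end{figure}

For instance, take two cones of type $(1,0)$ with $m=5$, as in Figure~\ref{fig:example}. The dual has $n=2(1+7+9)=34$ vertices, and its faces are two pentagons, five quadrilaterals and twelve hexagons. It has disjoint cycles of lengths $7$, $9$, $9$ and $7$, so
\[
\tau_{\odd}\geq4>\sqrt{68/5}=\sqrt{(p+3t)n/5}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
If $p+3t=12$, then \eqref{eq:NS} is Theorem~\ref{thm:main}. If $p+3t=0$, then all faces are even and $\tau_{\odd}=0$. If $(p,t)=(1,3)$, then there is one quadrilateral; give it weight $2/3$, the pentagon weight $1/5$, and each triangle weight $1/3$. Apart from hexagons, a set of curvature $1$, $3$ or $5$ consists of one odd face, with or without the quadrilateral. So Lemma~\ref{lem:weights} applies, with $M=28/15<2=(p+3t)/5$.

Next, suppose $2\leq p+3t\leq8$. The possible pairs are
\[
(2,0),\ (4,0),\ (6,0),\ (8,0),\ (1,1),\ (3,1),\ (5,1),\ (0,2),\ (2,2),
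\]
and each is a sum of two types. Gluing the corresponding cones and dualising gives a graph with $n\leq2m^2$ and $\tau_{\odd}\geq2m-10$. It violates \eqref{eq:NS} as soon as $(2m-10)^2>16m^2/5$, which holds for all large $m$.

There remain the pairs $(10,0)$, $(7,1)$ and $(4,2)$, for which we insert a third piece between the cones. Glue two copies of $P_1$ along a boundary edge, and at each end of this edge add two triangles to make it an interior vertex of degree $6$. The boundary is now an $8$-cycle whose vertices lie alternately in two and three triangles, so it has four sides of length $2$. Attach a $2$-fold subdivided triangle to each of two opposite sides. The result has $22$ triangles; let $L$ be its $6$-fold subdivision.

The disc $L$ has $792$ triangles and contains two copies of $P_6$ with no common triangle. Two of its interior vertices have degree $5$, and the rest have degree $6$. Its boundary consists of two paths of length $36$. Their common ends lie in one triangle each, and their other vertices lie in three.

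Take two cones whose types add up to $(p-2,t)$. Glue them along a boundary path of length $m-36$, with the corner of one cone at one end of the path and the corner of the other cone at the other end. Fill the remaining hole with $L$, gluing one of its boundary paths to each cone. Every vertex on a seam lies in $3+3$ or $1+2+3$ triangles, and no parallel edges arise. The dual is therefore a graph in $\GG$ with $p$ pentagons and $t$ triangles. It has $n\leq2m^2+792$ vertices and at least $2(m-5)+12=2m+2$ disjoint odd cycles. For $m\geq198$ we get $\tau_{\odd}^2>2n=(p+3t)n/5$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The gap in~\cite{NS} is in the proof of Theorem~4.2 of that paper. The formula for the total width of the moats assumes that the curvature enclosed by a moat comes entirely from vertices of odd degree, which fails when the moat surrounds a vertex of degree $4$.

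A valid bound involving only the odd faces follows from Lemma~\ref{lem:weights} by giving each of them weight $1$: every $G\in\GG$ satisfies $\tau_{\odd}(G)\leq\sqrt{(p+t)n}$. This improves on Theorem~\ref{thm:main} when $p+t=2$, and the graphs obtained from two cones show that it is then asymptotically sharp.

Finally, a largest cut in a cubic graph has $3n/2-\tau_{\odd}$ edges, and the independence number satisfies $\alpha\geq(n-\tau_{\odd})/2$. So Theorem~\ref{thm:main} recovers the lower bounds $3n/2-\sqrt{12n/5}$ and $n/2-\sqrt{3n/5}$ given for these two parameters in~\cite{NS}. The versions stated there in terms of $p+3t$ both fail for our $34$-vertex graph. Its cuts have at most $47<51-\sqrt{68/5}$ edges, and since an independent set of size $\alpha$ defines a cut of size $3\alpha$, it has $\alpha\leq15<17-\sqrt{68/20}$.

\begin{thebibliography}{99}

\bibitem{ABH} O.~Angel, I.~Benjamini and N.~Horesh, An isoperimetric inequality for planar triangulations, arXiv:1604.05863.

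\bibitem{BF} N.~Ba\v si\'c and P.~W. Fowler, Bipartite edge frustration of nut graphs: proofs and constructions, arXiv:2610.15679.

\bibitem{Bol} G.~Bol, Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen, \emph{Jahresber. Deutsch. Math.-Verein.} 51 (1941), 219--257.

\bibitem{BBG} J.~Bornh\"oft, G.~Brinkmann and J.~Greinus, Pentagon--hexagon-patches with short boundaries, \emph{European J. Combin.} 24 (2003), 517--529.

\bibitem{Cox} H.~S.~M. Coxeter, Virus macromolecules and geodesic domes, in \emph{A Spectrum of Mathematics} (J.~C. Butcher, ed.), Auckland University Press, 1971, 98--107.

\bibitem{DV} T.~Do\v sli\'c and D.~Vuki\v cevi\'c, Computing the bipartite edge frustration of fullerene graphs, \emph{Discrete Appl. Math.} 155 (2007), 1294--1301.

\bibitem{FKS} L.~Faria, S.~Klein and M.~Stehl\'ik, Odd cycle transversals and independent sets in fullerene graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1458--1469.

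\bibitem{FST} A.~Frank, A.~Seb\H o and \'E.~Tardos, Covering directed and odd cuts, \emph{Math. Programming Stud.} 22 (1984), 99--112.

\bibitem{Gol} M.~Goldberg, A class of multi-symmetric polyhedra, \emph{T\^ohoku Math. J.} 43 (1937), 104--108.

\bibitem{HH} F.~Harary and H.~Harborth, Extremal animals, \emph{J. Combin. Inform. System Sci.} 1 (1976), 1--8.

\bibitem{Jus} C.~Justus, \emph{Boundaries of triangle-patches and the expander constant of fullerenes}, PhD thesis, Universit\"at Bielefeld, 2007.

\bibitem{KV} D.~Kr\'al' and H.-J. Voss, Edge-disjoint odd cycles in planar graphs, \emph{J. Combin. Theory Ser. B} 90 (2004), 107--120.

\bibitem{NS} D.~Nicodemos and M.~Stehl\'ik, Packing and covering odd cycles in cubic plane graphs with small faces, \emph{European J. Combin.} 67 (2018), 208--221. Statement numbers refer to arXiv:1701.07748.

\bibitem{Sey} P.~D. Seymour, On odd cuts and plane multicommodity flows, \emph{Proc. London Math. Soc.} (3) 42 (1981), 178--192.

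\end{thebibliography}

\end{document}
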